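\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Autf}{Autf}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\SO}{SO}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\EZ}{\mathbf E_0}
\newcommand{\restr}{\mathord{\upharpoonright}}

\begin{document}

\title{Borel cardinalities of strong types beyond smoothness}
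\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An orbital strong type in a countable theory is known to be smooth exactly when it is type-definable. We sharpen this to a trichotomy: it is type-definable, or Borel bireducible with $\EZ$, or not essentially countable. This refutes the conjecture of Krupi\'nski, Pillay and Solecki that Lascar strong types represent all non-smooth $K_\sigma$ equivalence relations.

We also express the Borel cardinality of an arbitrary strong type by coset spaces of a compact Polish group, without assuming NIP. Finally, we determine exactly which Borel cardinalities Lascar equivalence can have on a complete type or on a Kim-Pillay type, and which topological groups are Galois groups of countable theories.
\end{abstract}

\maketitle

\section{Introduction}

A strong type is a bounded invariant equivalence relation which refines equality of types. Its quotient is a compact Hausdorff space when the relation is type-definable. Otherwise the quotient is measured by its Borel cardinality, as proposed in \cite{CLPZ01} and \cite{KPS13}.

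Most of what is known concerns the lowest level of complexity, smoothness. Smoothness was shown to be equivalent to type-definability for Lascar equivalence $\equiv_L$ in \cite{KMS14}, and for strong types on one complete type in \cite{KPR18}. Rzepecki unified the two results.

\begin{fct}[{\cite[Corollary 4.10]{Rz16}}]\label{fct:Rz}
In a countable theory, let $E$ be a strong type on a $\emptyset$-type-definable set of countable tuples. If $E$ is orbital, or just weakly orbital by type-definable, then $E$ is smooth if and only if it is type-definable.
\end{fct}

Section 7.3 of \cite{Rz16} asks about the Borel cardinality in the non-smooth case. The strongest result in that direction known to us is due to Krupi\'nski and Rzepecki (see also \cite{Rz18}).

\begin{fct}[\cite{KR20}]\label{fct:KR}
For a countable theory $T$, the topological group $\Gal(T)$ is the quotient of a compact Polish group $G$ by an $F_\sigma$ normal subgroup. The class space of each strong type on a single complete type is homeomorphic to a coset space of $G$. If $T$ has NIP, these identifications preserve Borel cardinality.
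\end{fct}

As for the values which occur, \cite{KPS13} found examples where $\equiv_L$, restricted to a Kim-Pillay type, has Borel cardinality $\EZ$ or $\ell^\infty$. Conjecture 2 of that paper predicts that every non-smooth $K_\sigma$ equivalence relation arises in this way.

We prove the following. A \emph{Lascar subgroup} is, roughly, the product of an $F_\sigma$ normal subgroup and a compact set which is a group up to a bounded error; see Definition~\ref{dfn:nbc}.

\begin{mainthm}
Let $T$ be a countable theory, and let $E$ be a strong type on a $\emptyset$-type-definable set $X$ of countable tuples.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item If $E$ is orbital (for instance, if $E={\equiv_L}$), then exactly one of the following holds: $E$ is type-definable; $E\sim_B\EZ$; $E$ is not Borel reducible to any countable Borel equivalence relation.
\item For arbitrary $E$, there are subgroups $P_t$ of a compact Polish group $G$, indexed by the complete types $t$ in $X$, such that $E\sim_B\bigsqcup_t G/P_t$. The group $G$ depends only on $T$, and $P_t$ is the stabiliser of an $E$-class in $t(\fC)$.
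\item As $T$ varies, the Borel cardinalities of $\equiv_L$ on complete types [on Kim-Pillay types] are exactly those of the spaces $G/P$, where $G$ is compact Polish and $P$ is a [dense] Lascar subgroup. The groups $\Gal(T)$ are exactly the quotients of compact Polish groups by $F_\sigma$ normal subgroups.
\end{enumerate}
\end{mainthm}

Part (A) is Corollary~\ref{cor:trich}. It strengthens the orbital case of Fact~\ref{fct:Rz}, which we use to identify the smooth alternative. It fails for weakly orbital relations (Example~\ref{ex:sharp}). Its version for Kim-Pillay types disproves \cite[Conjecture 2]{KPS13} (Corollary~\ref{cor:KPS}).

Part (B) consists of Theorems~\ref{thm:pres} and~\ref{thm:transfer}. It removes both NIP and the restriction to one type from the Borel part of Fact~\ref{fct:KR}.

Part (C) is Corollary~\ref{cor:char}. It gives the correct replacement for the conjecture, and a converse to Fact~\ref{fct:KR}. It was already known that all compact Hausdorff groups are Galois groups; see \cite{Zi02}.

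Section~\ref{sec:cpct} is about compact groups and uses no model theory. Section~\ref{sec:aut} proves (A) and (B), and Section~\ref{sec:real} constructs the theories needed for (C).

\section{Preliminaries}

\subsection{Model theory}
Theories are complete, countable and possibly many-sorted, and $\fC$ is a monster model. We use the standard facts about $\equiv_L$, $\equiv_{KP}$ and $\Gal(T)=\Aut(\fC)/\Autf_L(\fC)$ recalled in \cite[Section 2]{Rz16} and \cite[Section 1]{KPR18}.

Let $m$ enumerate a countable model $M$, and let $S_m(M)$ be the space of extensions of $\tp(m)$ to $M$. The map
\[
\pi\colon S_m(M)\to\Gal(T),\qquad \tp(\sigma(m)/M)\mapsto\sigma\Autf_L(\fC),
\]
is a well-defined surjection. It defines the topology and the Borel cardinality of $\Gal(T)$.

The letter $X$ denotes a $\emptyset$-type-definable set of countable tuples, and $X_\emptyset$, $X_M$ are the spaces of types of its elements over $\emptyset$ and $M$. A strong type $E$ on $X$ is refined by $\equiv_L$, and hence by equality of types over $M$. So it induces a relation $E^M$ on the compact Polish space $X_M$. Descriptive properties of $E$ are by definition those of $E^M$, and they do not depend on $M$. In the quotient topology, the closure of the point $[a]_{\equiv_L}$ is $[a]_{\equiv_{KP}}/{\equiv_L}$.

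A strong type is \emph{orbital} if it is the orbit relation of a subgroup of $\Aut(\fC)$. One can then take the group of all automorphisms preserving each class. This group is normal and contains $\Autf_L(\fC)$. Weak orbitality enters only through Fact~\ref{fct:Rz} and the remark that every strong type on a complete type is weakly orbital by type-definable \cite[Remark 4.7]{Rz16}.

\subsection{Descriptive set theory}
We write $\leq_B$ and $\sim_B$ for Borel reducibility and bireducibility, and $\EZ$ for eventual equality on $2^\omega$. A relation is \emph{essentially countable} if it Borel reduces to a countable Borel equivalence relation. The following facts are standard \cite{DJK94,JKL02}.
\begin{itemize}
\item Every countable Borel equivalence relation is the orbit relation of a Borel action of a countable group.
\item Such a relation is hyperfinite if and only if it is $\leq_B\EZ$.
\item A relation which is $\leq_B\EZ$ is either smooth or $\sim_B\EZ$.
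\item A countable disjoint union of relations $\leq_B\EZ$ is $\leq_B\EZ$.
\item A locally finite Borel graph has a Borel maximal independent set.
\end{itemize}

We write $\cK(Z)$ for the space of compact subsets of a Polish space $Z$. If a Borel set in $I\times Z$ has compact sections, then the section map $I\to\cK(Z)$ is Borel, and one can choose a point of each nonempty section in a Borel way \cite[28.8, 12.13]{Ke95}. In particular, continuous surjections between compact Polish spaces have Borel sections.

A Borel metric with values in $[0,\infty]$ is \emph{proper} if its balls of finite radius are finite. It has \emph{finite Borel asymptotic dimension} if there is $d$ with the following property: for each $r$, some Borel equivalence relation has classes of uniformly bounded diameter, and each $r$-ball meets at most $d$ of them.

\begin{fct}[{\cite[Theorem 1.10]{CJMST23}}]\label{fct:union}
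Let $\rho_1\geq\rho_2\geq\ldots$ be proper Borel metrics with values in $[0,\infty]$ on a standard Borel space, each of finite Borel asymptotic dimension. Then the relation ``$\rho_i(x,y)<\infty$ for some $i$'' is hyperfinite.
\end{fct}

\subsection{Links and Lascar subgroups}
\begin{dfn}
Let $\alpha\colon A\to Q$ and $\beta\colon B\to Q$ be surjections from compact Polish spaces onto a set. A \emph{link} between them is a closed set $C\subseteq A\times B$ which projects onto both factors and satisfies $\alpha(a)=\beta(b)$ for all $(a,b)\in C$.

A \emph{presentation} of $\Gal(T)$ is a compact Polish group $G$ with an epimorphism $r\colon G\to\Gal(T)$ which is linked with $\pi$, for some countable $M$.
\end{dfn}

\begin{fct}[cf.\ {\cite[Lemma 3.1]{KR20}}]\label{fct:link}
If $\alpha$ and $\beta$ are linked, then their fibre equivalence relations are Borel bireducible. A subset of $Q$ has closed [$F_\sigma$] preimage in $A$ if and only if it has closed [$F_\sigma$] preimage in $B$.
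\end{fct}
\begin{proof}
Both projections of $C$ are continuous closed surjections with Borel sections.
\end{proof}

\begin{dfn}\label{dfn:nbc}
Let $G$ be a compact Polish group and $H\unlhd G$. The \emph{defects} of a map $s$ from a group $\Delta$ to $G$ are the elements $s(\delta)s(\delta')s(\delta\delta')^{-1}$. We call $s$ a \emph{quasi-homomorphism modulo $H$} if all its defects lie in one compact subset of $H$.

We call $P$ \emph{normal-by-compact} (over $H$) if $P=H\cdot\overline{s[\Delta]}$ for such $H$ and $s$. It is a \emph{Lascar subgroup} if $H$ can be chosen $F_\sigma$.
\end{dfn}

Such a $P$ is a subgroup containing $H$. Indeed, let $A=\overline{s[\Delta]}$, and let $K\subseteq H$ be a compact symmetric set containing the defects. Then $s(1)\in K$ and $s(\delta)^{-1}\in s(\delta^{-1})K^2$, so $AA\subseteq KA$ and $A^{-1}\subseteq AK^2$. The basic examples are the products $HL$ with $L$ a closed subgroup.

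Given subgroups $P_t\leq G$ indexed by a standard Borel space $I$, we write $\bigsqcup_tG/P_t$ for the relation on $I\times G$ which identifies $(t,x)$ with $(t',y)$ when $t=t'$ and $x^{-1}y\in P_t$.

\section{Normal-by-compact subgroups of compact groups}\label{sec:cpct}

In this section $G$ is a compact Polish group with Haar probability measure $\mu$. We consider an essentially countable relation $F=\bigsqcup_{t\in I}G/P_t$.

Fix a Borel reduction $f$ of $F$ to the orbit relation of a Borel action of a countable group $\Lambda$ on a Polish space. Write $\Lambda=\bigcup_{n\geq1}\Lambda_n$, where the $\Lambda_n$ are finite and symmetric, $1\in\Lambda_n$ and $\Lambda_n^2\subseteq\Lambda_{n+1}$. Put
\begin{align*}
\varphi_n(t,g)&=\mu\{x\mid f(t,xg)\in\Lambda_nf(t,x)\},\\
B_n(t)&=\{g\mid\varphi_n(t,g)\geq1/n\}.
\end{align*}
The functions $\varphi_n$ are Borel.

\subsection{Preparatory lemmas}
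In this subsection $t$ is fixed and omitted from the notation. Invariance of $\mu$ gives
\[
\varphi_n(1)=1,\quad\varphi_n(g^{-1})=\varphi_n(g),\quad\varphi_{n+1}(gh)\geq\varphi_n(g)+\varphi_n(h)-1.
\]
The $\varphi_n$ vanish off $P$ and increase to $1$ on $P$. So the $B_n$ form an increasing sequence of symmetric sets containing $1$, with union $P$.

The first lemma says that the $B_n$ behave like compact neighbourhoods in a locally compact group. It is a variant of the theorem of Feldman and Ramsay \cite{FR85} that countable sections force local compactness.

\begin{lem}\label{lem:balls}\leavevmode
\begin{enumerate}
\item Each $B_n$ is compact.
\item If $P$ is the union of an increasing sequence of Borel sets $A_i$, then each $B_n$ is contained in some $A_iA_i^{-1}$.
\item Each $B_n^2$ is contained in some $B_i$.
\item There is $k$ such that for every $n$, some neighbourhood $V$ of $1$ satisfies $B_n\cap V\subseteq B_k$.
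\end{enumerate}
\end{lem}
\begin{proof}
(1) Given $\varepsilon>0$, Lusin's theorem gives a compact $A\subseteq G$ with $\mu(A)>1-\varepsilon$ on which $\lambda\circ f$ is continuous for all $\lambda\in\Lambda_n$. The set of pairs $(x,g)$ with $x,xg\in A$ and $f(xg)\in\Lambda_nf(x)$ is closed. So the measure of its section at $g$ is an upper semicontinuous function of $g$. This function is uniformly within $2\varepsilon$ of $\varphi_n$. Hence $\varphi_n$ is upper semicontinuous.

(2) By the Jankov--von Neumann theorem \cite[18.1]{Ke95}, there is a $\sigma(\boldsymbol\Sigma^1_1)$-measurable right inverse $w\colon f[G]\to G$ of $f$. For $\lambda\in\Lambda$, put $b_\lambda(x)=x^{-1}w(\lambda f(x))$ if $\lambda f(x)\in f[G]$, and $b_\lambda(x)=1$ otherwise. Then $b_\lambda\colon G\to P$ is $\mu$-measurable, and
\begin{equation}\tag{$\dagger$}\label{eq:b}
f(xg)=\lambda f(x)\implies g=b_\lambda(x)\,b_1(xg)^{-1}.
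\end{equation}
Choose $i$ so that $Z=\{x\mid b_\lambda(x)\in A_i\text{ for all }\lambda\in\Lambda_n\}$ has measure greater than $1-1/(2n)$. For $g\in B_n$ there is then some $x\in Z\cap Zg^{-1}$ with $f(xg)\in\Lambda_nf(x)$. By \eqref{eq:b}, $g\in A_iA_i^{-1}$.

(3) Apply (2) to the sets $\{g\mid\varphi_i(g)\geq5/6\}$. This gives
\begin{equation}\tag{$\dagger\dagger$}\label{eq:tight}
\text{for each $n$ there is $i\geq2$ such that $\varphi_i\geq2/3$ on $B_n$.}
\end{equation}
Then $\varphi_{i+1}\geq1/3$ on $B_n^2$, so $B_n^2\subseteq B_{i+1}$.

(4) Choose $j$ with $\mu\{x\mid b_1(x)\in B_j\}\geq2/3$, and $k$ with $B_j^4\subseteq B_k$. Given $n$, take $i$ from \eqref{eq:tight}. For $g\in B_n$, the set
\[
Z_g=\{x\mid f(xg)\in\Lambda_if(x)\text{ and }b_1(xg)\in B_j\}
\]
has measure at least $1/3$. Given more than $3|\Lambda_i|$ elements $g$ of $B_n$, some $x$ lies in $Z_g$ for more than $|\Lambda_i|$ of them. Two of those, $g$ and $g'$, satisfy $f(xg)=f(xg')$, and then $g^{-1}g'\in B_j^2$ by \eqref{eq:b}.

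So a maximal subset of $B_n$ containing no two distinct points with $g^{-1}g'\in B_j^2$ is finite. Hence $B_n$ is covered by finitely many compact sets $gB_j^2$. Those which contain $1$ lie in $B_j^4$. Let $V$ be the complement of the union of the others.
\end{proof}

\begin{lem}\label{lem:cobounded}
If $P$ is normal-by-compact over $H$, then $P=HB_j$ for some $j$.
\end{lem}
\begin{proof}
Let $P=HA$, where $A=\overline{s[\Delta]}$ and the defects of $s$ lie in a compact symmetric $K\subseteq H$. Extend $s$ continuously to $\bar s\colon\beta\Delta\to A$. By continuity, $s(\delta)\bar s(\eta)\in K\bar s(\delta\eta)$ for all $\delta\in\Delta$ and $\eta\in\beta\Delta$.

Let $\Omega$ be a minimal subflow of $\beta\Delta$, and let $\eta\in\Omega$. The compact set $K\bar s[\Omega]$ contains $s[\Delta]\bar s(\eta)$, so it contains $A\bar s(\eta)$. Hence $P=P\bar s(\eta)=H\bar s[\Omega]$.

By the Baire category theorem, $\bar s$ maps some nonempty open $O\subseteq\Omega$ into some $B_n$. By minimality, finitely many translates $\delta_iO$ cover $\Omega$. So $\bar s[\Omega]\subseteq K\bigcup_is(\delta_i)B_n$, and Lemma~\ref{lem:balls}(3) finishes the proof.
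\end{proof}

Call a compact symmetric set $U\ni1$ \emph{$d$-doubling} if, for every integer $r\geq1$, the set $U^{2r}$ is covered by $d$ left translates of $U^r$.

\begin{lem}\label{lem:doubling}
Suppose that $P$ is normal-by-compact. Then for every $n$ there are $d$ and a $d$-doubling set $U$ with $B_n\subseteq U\subseteq B_d$.
\end{lem}
\begin{proof}
Let $P$ be normal-by-compact over $H$. Put $W_i=\bigcap_{x\in P}xB_ix^{-1}$. These sets are compact, symmetric and normalised by $P$. They inherit properties (3) and (4) of Lemma~\ref{lem:balls}, with the same $k$, because $G$ has a basis of conjugation-invariant neighbourhoods of $1$.

We first check that $H\subseteq\bigcup_iW_i$. Let $h\in H$. As $H$ is normal in $G$, the closed sets $\{x\in\overline P\mid x^{-1}hx\in B_i\}$ cover $\overline P$. So one of them contains a nonempty open $O\subseteq\overline P$. Finitely many sets $Op$ with $p\in P$ cover $\overline P$. Hence all $P$-conjugates of $h$ lie in finitely many sets $p^{-1}B_ip$, and therefore in a single $B_{i'}$.

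Take $j$ from Lemma~\ref{lem:cobounded} and put $Q=B_j^2$. Then $P=\bigcup_iW_iB_j$. By Lemma~\ref{lem:balls}(2), every $B_{n'}$ is contained in some $W_i^2Q$. So we can choose $W=W_i$, with $i\geq k$, such that $B_n\cup Q^2\subseteq WQ$. Put $U=W^2Q$. This is a compact symmetric set which contains $B_n$ and lies in $B_d$ for large $d$. Moreover,
\[
W^{2r}Q\subseteq U^r\subseteq W^{3r}Q\qquad(r\geq1).
\]
It is therefore enough to cover $W^{8r}$ by a number of left translates of $W^{2r}$ which does not depend on $r$.

Choose an open $V\ni1$ with $W^{16}\cap V\subseteq W$. Cover $W^8$ by sets $g_1V,\dots,g_lV$ with $g_e\in W^8$. Then $W^8\subseteq\bigcup_eg_eW$. Give each $c\in W^8$ the least colour $e$ such that $c\in g_eW$.

We now sort words, as in the proof of Dietzmann's lemma. Given $g\in W^{8r}$, choose a factorisation $g=c_1\cdots c_r$ with all $c_\nu\in W^8$ whose sequence of colours is lexicographically least. The colours are nondecreasing, since $(c_\nu,c_{\nu+1})$ can be replaced by $(c_{\nu+1},c_{\nu+1}^{-1}c_\nu c_{\nu+1})$. Thus
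\[
g\in g_1^{a_1}\cdots g_l^{a_l}W^r,\qquad a_1+\dots+a_l=r.
\]
Round each $a_e$ down to a multiple $a'_e$ of $\lceil r/(8l)\rceil$. Then $8\sum_e(a_e-a_e')\leq r$, so $g\in g_1^{a'_1}\cdots g_l^{a'_l}W^{2r}$. There are at most $(8l+1)^l$ possible tuples $(a'_e)$.
\end{proof}

\subsection{Results for compact groups}
The closest earlier result is that of Frisch and Shinko \cite{FS19}: the quotient of any Polish group by a countable normal subgroup is hyperfinite.

\begin{thm}\label{thm:hyperfinite}
Let $G$ be a compact Polish group, and let $P_t$ \textup($t\in I$\textup) be normal-by-compact subgroups. If $F=\bigsqcup_tG/P_t$ is essentially countable, then $F\leq_B\EZ$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:balls}(1), the maps $t\mapsto B_n(t)\in\cK(G)$ are Borel. On $\cK(G)$, multiplication is continuous, while inclusion and being $d$-doubling are closed conditions. We may partition $I$ into countably many Borel sets and treat them separately. So we may assume that one $k$ satisfies Lemma~\ref{lem:balls}(4) for all $t$, and that one open $V\ni1$ satisfies $B_k(t)^2\cap V\subseteq B_k(t)$ for all $t$.

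\emph{A cross-section} (compare \cite{Ke92}). Cover $G$ by finitely many compact sets $A$ with $A^{-1}A\subseteq V$. For each of them, the condition $x^{-1}y\in B_k(t)$ on pairs $(t,x),(t,y)$ defines a Borel equivalence relation on $I\times A$. Its classes are compact, so it has a Borel selector, with Borel transversal $Y_A$. Put $Y=\bigcup_AY_A$. The selectors give $F\leq_BF\restr Y$.

Every set $\{t\}\times gB_n(t)$ meets $Y$ in a finite set. Indeed, distinct points $(t,x),(t,y)$ of $Y_A$ in this set satisfy $x^{-1}y\in B_n(t)^2\setminus B_k(t)$. By Lemma~\ref{lem:balls}, this difference misses a neighbourhood of $1$, and $G$ is compact.

\emph{Doubling sets.} We define Borel maps $U_i\colon I\to\cK(G)$, increasing in $i$, such that $U_i(t)$ is $i$-doubling and contained in $B_i(t)$. Start with $U_1(t)=\{1\}$. Given $U_i(t)$, let $n$ be least with $B_n(t)\not\subseteq U_i(t)$. If $n$ exists and some $(i+1)$-doubling set $U$ satisfies
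\[
U_i(t)\cup B_n(t)\subseteq U\subseteq B_{i+1}(t),
\]
let $U_{i+1}(t)$ be such a set. The choice can be made Borel, since the admissible $U$ form a compact subset of $\cK(G)$. Otherwise put $U_{i+1}(t)=U_i(t)$.

Every $B_n(t)$ is contained in some $U_i(t)$. Otherwise, consider the least $n$ for which this fails. At all late stages the construction would try this $n$ without success, so $U_i(t)$ would be eventually constant. This contradicts Lemma~\ref{lem:doubling}.

\emph{Metrics.} On $Y$ put
\[
\rho_i((t,x),(t,y))=\min\{r\geq0\mid x^{-1}y\in U_i(t)^r\}.
\]
The distance is $\infty$ if there is no such $r$, or if the first coordinates differ. These are proper Borel metrics, they decrease with $i$, and $F\restr Y$ is the union of their finite-distance relations.

Fix $i$ and an integer $r\geq1$. Take a Borel set $Y'\subseteq Y$ which is maximal with all $\rho_i$-distances greater than $2r$. Assign to each point of $Y$, in a Borel way, a point of $Y'$ within distance $2r$. The fibres of this assignment have diameter at most $4r$.

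If a fibre meets the $r$-ball around $(t,x)$, its assigned point lies in $\{t\}\times xU_i(t)^{4r}$. The set $xU_i(t)^{4r}$ is covered by $i^2$ left translates of $U_i(t)^r$, and each translate accounts for at most one point of $Y'$. So the ball meets at most $i^2$ fibres. Thus $\rho_i$ has finite Borel asymptotic dimension, and $F\restr Y$ is hyperfinite by Fact~\ref{fct:union}.
\end{proof}

\begin{cor}
Let a compact Polish group $G$ act continuously on a Polish space $Z$, and let $E$ be the orbit relation of an arbitrary normal subgroup $H$. Then $E$ is closed, or $E\sim_B\EZ$, or $E$ is not essentially countable.
\end{cor}
\begin{proof}
Let $I$ be a Borel transversal for the $G$-orbits, and let $G_t$ be the stabiliser of $t\in I$. The map $(t,g)\mapsto gt$ is a Borel surjection with compact fibres, so $E\sim_B\bigsqcup_tG/HG_t$. If $E$ is essentially countable, Theorem~\ref{thm:hyperfinite} shows that it is smooth or $\sim_B\EZ$. If it is smooth, it is closed by \cite[Corollary 6.10]{Rz16}.
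\end{proof}

\section{Strong types and automorphism groups}\label{sec:aut}

\subsection{Preparatory facts from topological dynamics}
Fix a countable model $M$ with enumeration $m$, and let $\bar c\supseteq m$ enumerate $\fC$. Put $q_0=\tp(\bar c/\fC)$, and let $\epsilon\colon S_{\bar c}(\fC)\to S_m(M)$ be the restriction map.

Let $EL$ be the Ellis semigroup of the flow $(\Aut(\fC),S_{\bar c}(\fC))$. Choose a minimal left ideal $\cM$ and an idempotent $u\in\cM$. The group $u\cM$ carries the $\tau$-topology, and it has a canonical compact Hausdorff quotient group $G'=u\cM/H(u\cM)$. We write $[\eta]$ for the image of $\eta\in u\cM$ in $G'$.

\begin{fct}[{\cite[Sections 1.1 and 2]{KPR18}}]\label{fct:ellis}\leavevmode
\begin{enumerate}
\item The map $\hat f(\eta)=\pi(\epsilon(\eta q_0))$ is a semigroup epimorphism $EL\to\Gal(T)$. Its restriction to $u\cM$ induces an epimorphism $r'\colon G'\to\Gal(T)$.
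\item If a net $(\eta_i)$ in $u\cM$ converges to $\eta$ in $EL$, then $[\eta_i]\to[u\eta]$.
\end{enumerate}
\end{fct}

Item (2) follows from the definition $\operatorname{cl}_\tau(A)=(u\circ A)\cap u\cM$. If $A$ is the range of any subnet, then $\eta\in\overline A\subseteq u\circ A$, and so $u\eta\in\operatorname{cl}_\tau(A)$.

Let $R$ be the relation on $S_m(M)$ which holds of two types if they have realisations with the same type over some $m'\equiv m$. It is closed, reflexive and symmetric, and $R$-related types have the same image under $\pi$.

Types $q,q'\in S_{\bar c}(\fC)$ are \emph{proximal} if $\eta q=\eta q'$ for some $\eta\in EL$. Let $\approx$ be the closure of the proximality relation.

\begin{lem}\label{lem:prox}
The relation $\approx$ is preserved by $EL$, and $q\approx uq$ for all $q$. If $q\approx q'$, then $\epsilon(q)\mathrel R\epsilon(q')$.
\end{lem}
\begin{proof}
The relation is closed and $\Aut(\fC)$-invariant, so $EL$ preserves it. The second assertion holds because $u(uq)=uq$.

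Since $R$ is closed, it is enough to prove the last assertion for proximal $q,q'$. For any finitely many formulas $\psi(x,y)$ there is $\sigma\in\Aut(\fC)$ such that $\sigma q$ and $\sigma q'$ agree on the formulas $\psi(x,m)$. Then $q$ and $q'$ agree on the formulas $\psi(x,\sigma^{-1}(m))$. Compactness gives the required $m'$.
\end{proof}

\subsection{Results for strong types}
Quasi-homomorphisms from automorphism groups to compact groups appear in \cite{Hr20}. The formula $\sigma\mapsto u\sigma u$ below is modelled on \cite{KP26}.

\begin{thm}\label{thm:pres}
For every countable theory $T$, the group $\Gal(T)$ has a presentation $(G,r)$ with the following property. The kernel $N$ of $r$ is $F_\sigma$, and for every countable tuple $a$, the stabiliser $P_a\leq G$ of $[a]_{\equiv_L}$ is normal-by-compact over $N$.
\end{thm}
\begin{proof}
Let $C_0\subseteq G'\times S_m(M)$ be the closure of $\{([\eta],\epsilon(\eta q_0))\mid\eta\in u\cM\}$. By Fact~\ref{fct:ellis}(2), each point of $C_0$ has the form $([u\eta],\epsilon(\eta q_0))$ with $\eta\in\cM$. Since $\hat f(u\eta)=\hat f(\eta)$, we have $r'(g)=\pi(p)$ for all $(g,p)\in C_0$. The same then holds on the closed set
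\[
C'=\{(g,p)\mid\exists p',p''\ \ (g,p')\in C_0\ \wedge\ p'\mathrel Rp''\mathrel Rp\}.
\]

For $\sigma\in\Aut(\fC)$, put $s'(\sigma)=[u\sigma u]$. Since $u\sigma uq_0\approx\sigma uq_0\approx\sigma q_0$, Lemma~\ref{lem:prox} gives
\begin{equation}\tag{$*$}\label{eq:graph}
(s'(\sigma),\tp(\sigma(m)/M))\in C'.
\end{equation}
So $C'$ projects onto $S_m(M)$, as well as onto $G'$.

Next we bound the defects. Given $\sigma,\sigma'$, let $\xi$ be the inverse of $u\sigma\sigma'u$ in $u\cM$, and put $\eta=u\sigma u\sigma'u\xi$. The corresponding defect of $s'$ is $[\eta]$. Applying $u\sigma$ to $u\sigma'u\xi q_0\approx\sigma'u\xi q_0$ gives $\eta q_0\approx uq_0\approx q_0$. So all defects lie in the compact set
\[
\{g\mid(g,\tp(m/M))\in C'\}\subseteq\ker r'.
\]

We now pass to a metrisable group. The section $C'_1$ is closed in $S_m(M)$, so it is the intersection of countably many open sets $O_n$. Each set $\{g\mid C'_g\subseteq O_n\}$ is an open neighbourhood of $1$. Their intersection lies in $\ker r'$, since all sections $C'_g$ are nonempty. By the Peter--Weyl theorem, this intersection contains a closed normal subgroup $L$ such that $G=G'/L$ is metrisable. Let $r$, $C$, $s$ be induced by $r'$, $C'$, $s'$. Then $C$ links $r$ with $\pi$, and $s$ is a quasi-homomorphism modulo $N$. As $\pi^{-1}(1)$ is $F_\sigma$, so is $N$.

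Finally, put $\Delta=\Aut(\fC/a)$. The stabiliser of $[a]_{\equiv_L}$ in $\Gal(T)$ is the image of $\Delta$, so $P_a=Ns[\Delta]$ by \eqref{eq:graph}. The set of all $g$ such that $(g,\tp(n/M))\in C$ for some $n\equiv_am$ is compact. It contains $s[\Delta]$ and is contained in $P_a$. Hence $P_a=N\overline{s[\Delta]}$.
\end{proof}

\begin{thm}\label{thm:transfer}
Let $(G,r)$ be any presentation of $\Gal(T)$, and let $E$ be any strong type on $X$. Write $P_{a,E}$ and $P_a$ for the stabilisers in $G$ of $[a]_E$ and $[a]_{\equiv_L}$.
\begin{enumerate}
\item $\Gal(T)$ and $G/\ker r$ are isomorphic topological groups of the same Borel cardinality.
\item There are $a_t\models t$, for $t\in X_\emptyset$, such that $E\sim_B\bigsqcup_tG/P_{a_t,E}$.
\item For $a\in X$ we have $E\restr[a]_\equiv\sim_BG/P_{a,E}$ and ${\equiv_L}\restr[a]_{\equiv_{KP}}\sim_B\overline{P_a}/P_a$.
\end{enumerate}
\end{thm}
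\begin{proof}
Item (1) follows from Fact~\ref{fct:link}.

Let $C$ link $r$ with $\pi$. Let $C_X\subseteq X_M\times G\times X_M$ consist of the triples $(\tp(a/M),g,\tp(b/M))$ such that $ma\equiv nb$ for some $n$ with $(g,\tp(n/M))\in C$. This set is closed, by compactness. On it we have $r(g)[a]_{\equiv_L}=[b]_{\equiv_L}$.

For all $q$ and $g$ there is $q'$ with $(q,g,q')\in C_X$, because $C$ projects onto $G$. For all $q,q'$ with the same restriction to $\emptyset$ there is such a $g$, because $C$ projects onto $S_m(M)$. Choose these witnesses by Borel functions $q'=\alpha(q,g)$ and $g=\beta(q,q')$.

For (2), let $t\mapsto q_t$ be a Borel section of the restriction $X_M\to X_\emptyset$, and take $a_t\models q_t$. Since $E$ refines $\equiv$, the two required reductions are
\[
(t,g)\mapsto\alpha(q_t,g)\qquad\text{and}\qquad q\mapsto(t,\beta(q_t,q)),\text{ where }t=q\restr\emptyset.
\]

For (3), the section of $C_X$ at $\tp(a/M)$ links the orbit map $G\to[a]_\equiv/E$ with the quotient map $S_a(M)\to[a]_\equiv/E$. This gives the first assertion. For the second, take $E={\equiv_L}$ and restrict the link to the closure of the point $[a]_{\equiv_L}$. That closure is $[a]_{\equiv_{KP}}/{\equiv_L}$, and its preimage in $G$ is $\overline{P_a}$.
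\end{proof}

\begin{cor}\label{cor:trich}
Let $E$ be an orbital strong type on $X$ in a countable theory. Then exactly one of the following holds:
\begin{enumerate}
\item $E$ is type-definable (and smooth),
\item $E\sim_B\EZ$,
\item $E$ is not essentially countable.
\end{enumerate}
\end{cor}
\begin{proof}
Take $(G,r)$ from Theorem~\ref{thm:pres}. Let $H\unlhd G$ consist of the elements fixing every $E$-class, so that $N\leq H$. Orbitality gives $P_{a,E}=HP_a$, and this group is normal-by-compact over $H$.

If $E$ is essentially countable, then $E\leq_B\EZ$ by Theorems~\ref{thm:transfer}(2) and~\ref{thm:hyperfinite}. So either $E\sim_B\EZ$ or $E$ is smooth. By Fact~\ref{fct:Rz}, $E$ is smooth exactly when it is type-definable.
\end{proof}

\begin{cor}\label{cor:KPS}
If ${\equiv_L}\restr[a]_{\equiv_{KP}}$ is essentially countable, then it is $\leq_B\EZ$. In particular, \cite[Conjecture 2]{KPS13} is false.
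\end{cor}
\begin{proof}
The group $P_a$ from Theorem~\ref{thm:pres} is also normal-by-compact in $\overline{P_a}$. So Theorems~\ref{thm:transfer}(3) and~\ref{thm:hyperfinite} give the first assertion.

The orbit relation of the shift action of the free group $F_2$ on $2^{F_2}$ is $K_\sigma$, countable and not hyperfinite \cite{DJK94}. It is therefore a non-smooth $K_\sigma$ relation which is not bireducible with any ${\equiv_L}\restr[a]_{\equiv_{KP}}$.
\end{proof}

\section{Theories with prescribed Lascar strong types}\label{sec:real}

In this section $G$ is a compact Polish group and $N\unlhd G$ is $F_\sigma$. We fix $P=N\overline{s[\Delta]}$, where $s$ is a quasi-homomorphism modulo $N$. We construct a theory in which $G/N$ is the Galois group and $G/P$ is a space of Lascar strong types.

The structure has two parts. A countable group encodes $G$. A generic tree, with paths labelled by that group, then kills exactly $N$. The labelling was suggested by Rolli's quasimorphisms on free products \cite{Ro09}: the error of a triangle is concentrated at its median.

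\subsection{Preparatory lemmas about the base group}
\begin{lem}\label{lem:normalise}
We may assume that $\Delta$ is countable, $s(1)=1$ and $s(\delta^{-1})=s(\delta)^{-1}$. We may also assume that the defects of $s$ lie in a compact, symmetric, conjugation-invariant set $K\ni1$ which generates $N$.
\end{lem}
\begin{proof}
First, $N$ is compactly generated. This is a special case of \cite{FSh03}, and we recall the argument. Write $N=\bigcup_nK_n$ with $K_n$ compact. Let $V_n$ be the closed $2^{-n}$-ball around $1$ in a compatible invariant metric of diameter at most $1$. Choose finite sets $A_n\subseteq N\cap V_n$ with $N\cap V_n\subseteq A_nV_{n+1}$. Then $N=A_0\cdots A_{n-1}(N\cap V_n)$. Put $K'_n=V_n\cap(A_0\cdots A_{n-1})^{-1}K_n$. The set $\{1\}\cup\bigcup_n(A_n\cup K'_n)$ is compact and generates $N$. Add the closure of the set of defects, and close under inverses and conjugation, to obtain $K$.

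Replace $\Delta$ by a countable subgroup whose image is dense in $s[\Delta]$. Then replace it by a countable free group mapping onto it, so that $\Delta$ has no involutions. Redefine $s$ at $1$, and at one member of each pair $\{\delta,\delta^{-1}\}$, to obtain the two identities. Each value changes by a factor in $K^2$. So $P$ is unchanged and the new defects lie in $K^7$. Replace $K$ by $K^7$.
\end{proof}

Let $G_0\leq G$ be a countable subgroup containing $s[\Delta]$ and a dense subset of $K$. Put
\[
D=K\cap G_0,\qquad\Gamma=G_0*\langle t_0,t_1,\ldots\rangle,
\]
where the $t_j$ are free generators. For $\xi\in G^\omega$, let $h_\xi\colon\Gamma\to G$ be the homomorphism which is the identity on $G_0$ and sends $t_j$ to $\xi_j$.

Let $\cB_\xi$ be the structure whose sorts are the groups $\Gamma$ and $\Delta$. It also has the map $s\colon\Delta\to G_0\subseteq\Gamma$, a predicate for $D$, and predicates for the sets $h_\xi^{-1}[O]$, with $O$ in a fixed countable basis of $G$.

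\begin{lem}\label{lem:generic}
There is $\xi$, all of whose tails are dense in $G$, with the following property. For every formula $\theta(x)$ over $\cB_\xi$, with $x$ of sort $\Gamma$, there is an open $O_\theta\subseteq G$ such that for each $\gamma\in\Gamma$ and all large $j$,
\[
\cB_\xi\models\theta(t_j\gamma)\iff\xi_jh_\xi(\gamma)\in O_\theta.
\]
\end{lem}
\begin{proof}
Density of the tails is a comeagre condition. There are countably many $\theta$, so it is enough to show that the condition for one $\theta$ holds for comeagre many $\xi$.

Choose $n$ such that the parameters of $\theta$ lie in $\Delta$ and in $\Gamma_n=G_0*\langle t_0,\dots,t_{n-1}\rangle$. The set $Z=\{\xi\mid\cB_\xi\models\theta(t_n)\}$ is Borel, by induction on formulas. Let $Z'$ be the unique regular open set with $Z\triangle Z'$ meagre.

Let $\alpha$ be an automorphism of $\Gamma$ fixing $\Gamma_n$ pointwise. It induces a homeomorphism $\alpha^*$ of $G^\omega$, defined by $h_{\alpha^*\xi}=h_\xi\circ\alpha$. Together with the identity on $\Delta$, the map $\alpha$ is an isomorphism $\cB_{\alpha^*\xi}\to\cB_\xi$. Hence
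\[
\alpha^*\xi\in Z\iff\cB_\xi\models\theta(\alpha(t_n)).
\]
In particular $Z$, and so also $Z'$, is invariant under permutations of the coordinates above $n$. The permuted copies of a nonempty basic open set in those coordinates have dense union. So regularity implies that $Z'$ is the cylinder over an open set $O\subseteq G^{n+1}$.

Suppose that $j\geq n$ and that $t_j$ does not occur in $\gamma$. Then some $\alpha$ as above sends $t_n$ to $t_j\gamma$. Fix one for each such pair $(j,\gamma)$. For comeagre many $\xi$, none of the resulting points $\alpha^*\xi$ lies in $Z\triangle Z'$. For these $\xi$, let $O_\theta$ be the section of $O$ at $(\xi_0,\dots,\xi_{n-1})$.
\end{proof}

Fix such a $\xi$ and write $h=h_\xi$. Let $\cB$ be $\cB_\xi$ with all elements named. A star denotes interpretation in a sufficiently saturated extension $\cB^*$.

For $\gamma\in\Gamma^*$, let $\st(\gamma)$ be the limit of $h$ along an ultrafilter extending $\tp(\gamma)$. The predicates $h^{-1}[O]$ make it independent of the ultrafilter. As usual, $\st\colon\Gamma^*\to G$ is a homomorphism which factors through a continuous map on the type space. Also $\st[Y^*]=\overline{h[Y]}$ for definable $Y\subseteq\Gamma$. Thus $\st$ is onto, $\st[D^*]=K$, and $\st[s[\Delta^*]]=\overline{s[\Delta]}$.

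\begin{lem}\label{lem:kernel}
Every $\gamma\in\ker\st$ equals $a^{-1}b$ for some $a\equiv b$ in $\Gamma^*$.
\end{lem}
\begin{proof}
Given finitely many formulas, choose an atom $\theta$ of the Boolean algebra they generate which holds of infinitely many $t_j$. Then $O_\theta\neq\emptyset$. Choose a basic open $O$ with $1\in O\subseteq O_\theta^{-1}O_\theta$.

If $\gamma'\in h^{-1}[O]$, then the open set $O_\theta\cap O_\theta h(\gamma')^{-1}$ is nonempty. So it contains $\xi_j$ for arbitrarily large $j$. For large such $j$, both $\theta(t_j)$ and $\theta(t_j\gamma')$ hold. Thus
\[
\cB\models\forall y\in h^{-1}[O]\ \exists x\,(\theta(x)\wedge\theta(xy)).
\]
As $\gamma\in h^{-1}[O]^*$, some $a$ and $a\gamma$ agree on the given formulas. By saturation, there is $a$ with $a\equiv a\gamma$.
\end{proof}

\subsection{Preparatory lemmas about labelled trees}
By a \emph{tree} we mean a set with a ternary operation $\med$ in which every finite subset generates a finite graph-theoretic tree with its median operation. A \emph{subtree} is a subset closed under $\med$. Vertices $x,z\neq y$ lie in the same \emph{direction} at $y$ if $\med(x,y,z)\neq y$. Otherwise $y$ lies \emph{strictly between} them.

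\begin{dfn}
A \emph{labelled tree} over $\cB$ is a tree whose vertices are divided into \emph{ordinary} and \emph{special} ones. It carries labels $\ell(x,z)\in\Gamma$ for all vertices $x,z$, and $\lambda_y(x,z)\in\Delta$ for $y$ special and $x,z\neq y$. We require the following.
\begin{enumerate}
\item $\ell(x,x)=1$ and $\ell(z,x)=\ell(x,z)^{-1}$.
\item $\lambda_y(x,z)\lambda_y(z,w)=\lambda_y(x,w)$, and $\lambda_y(x,z)=1$ if $x,z$ lie in the same direction at $y$.
\item If $y$ lies strictly between $x$ and $z$, then
\[
\ell(x,z)=\ell(x,y)\,\kappa_y(x,z)\,\ell(y,z),
\]
where the \emph{turn} $\kappa_y(x,z)$ depends only on $y$ and the directions of $x$ and $z$. The turn belongs to $D$ if $y$ is ordinary. It equals $s(\lambda_y(x,z))$ if $y$ is special.
\end{enumerate}
Labelled trees over $\cB^*$ are defined in the same way. Embeddings preserve medians, the two kinds of vertices, and all labels.
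\end{dfn}

A labelling of a finite tree amounts to independent choices of:
\begin{itemize}
\item a label for each oriented edge, inverted when the edge is reversed;
\item at each ordinary vertex, a turn in $D$ for each ordered pair of distinct directions, inverted when the pair is reversed;
\item at each special vertex $y$, a function $\lambda_y$ on pairs of directions satisfying (2).
\end{itemize}
The label $\ell(x,z)$ is then the product of the edge labels and turns along the path from $x$ to $z$.

\begin{lem}\label{lem:amalg}
Finite labelled trees have the amalgamation property, also over the empty tree.
\end{lem}
\begin{proof}
Let $A\subseteq A_1$ and $A\subseteq A_2$. We extend $A_2$ so that $A_1$ embeds into it over $A$. If $A$ is empty, first add to $A_2$ a leaf of the same kind as some vertex of $A_1$, and identify the two. So assume $A\neq\emptyset$. Then $A_1$ is obtained from $A$ by repeatedly adding a leaf or subdividing an edge. It is enough to treat one such step, $A_1=A\cup\{v\}$.

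Suppose that $v$ is a leaf at $y\in A$. Attach it at $y$ in $A_2$, in a new direction, with the same edge label.
\begin{itemize}
\item If $y$ is ordinary, copy from $A_1$ the turns between $v$ and the directions which meet $A$. Let the other new turns be $1$.
\item If $y$ is special and there is $a\in A\setminus\{y\}$, put $\lambda_y(v,z)=\lambda^{A_1}_y(v,a)\lambda_y^{A_2}(a,z)$. If $A=\{y\}$, take any extension of $\lambda_y$ satisfying (2).
\end{itemize}

Suppose that $v$ subdivides the edge $xz$ of $A$. Let $x'$ be the neighbour of $x$ in $A_2$ towards $z$, and insert $v$ in the edge $xx'$. Copy $\ell(x,v)$ and the data at $v$ from $A_1$, and put
\[
\ell(v,x')=\kappa_v(x,z)^{-1}\ell(v,x)\ell(x,x').
\]
Keep the data at the old vertices. Then no label of $A_2$ changes.

In both cases, (2) and (3) show that the labels on $A\cup\{v\}$ are those of $A_1$.
\end{proof}

There are countably many finite labelled trees over $\cB$. So Fra\"iss\'e's construction gives a countable labelled tree $V$ over $\cB$ with the \emph{extension property}: for finite labelled trees $A\subseteq A_1$, every embedding of $A$ into $V$ extends to $A_1$.

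Let $M$ consist of $\cB$ and $V$, with $\med$, a predicate for the special vertices, and the functions $\ell$ and $\lambda$. We give $\lambda$ the value $1$ where it was undefined. Let $T$ be the theory of $M$, and let $\cB^*$ now be the base part of its monster model $\fC$.

Any $n$ vertices generate a subtree with at most $2n$ vertices. For a fixed finite tree, being a labelling is a first-order condition on a finite tuple from the base. Hence the vertices of $\fC$ form a labelled tree over $\cB^*$, with the extension property for finite labelled trees over $\cB^*$.

\begin{lem}\label{lem:qe}
Let $f$ be an isomorphism between subtrees of $\fC$ which preserves the kinds of vertices. Suppose that a partial elementary map $f_0$ of $\cB^*$ sends each label of the first subtree to the corresponding label of the second. Then $f\cup f_0$ is elementary in $\fC$.
\end{lem}
\begin{proof}
We may assume that both maps are finite. Such pairs preserve atomic formulas, so it is enough to show that they form a back-and-forth system.

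To add a base element, use saturation of $\cB^*$. To add a vertex, take a finite subtree $A_1$ containing it and the domain of $f$. Extend $f_0$ to the labels of $A_1$. Their images form a new labelling of $A_1$, for which $f$ is a partial embedding into $\fC$. The extension property extends $f$ to $A_1$.
\end{proof}

\subsection{Results on realisation}
\begin{thm}\label{thm:real}
Let $G$ be a compact Polish group, let $N\unlhd G$ be $F_\sigma$, and let $P$ be normal-by-compact over $N$. Then there are a countable theory $T$, a presentation $r\colon G\to\Gal(T)$ with kernel $N$, and an element $y$ such that $P$ is the stabiliser of $[y]_{\equiv_L}$.
\end{thm}
\begin{proof}
We use the theory constructed above. Put $\bar\ell(x,z)=\st(\ell(x,z))N\in G/N$. This function is $\Aut(\fC)$-invariant. For ordinary $x,z,w$ we have
\begin{equation}\tag{$**$}\label{eq:cocycle}
\bar\ell(x,z)\bar\ell(z,w)=\bar\ell(x,w).
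\end{equation}
To see this, we may assume that the three vertices are distinct. If their median is one of them, then $\ell(x,z)\ell(z,w)\ell(w,x)$ is conjugate to a turn in $D^*$. Otherwise it is conjugate to a product of three turns at the median. That product lies in $(D^*)^3$ if the median is ordinary. If the median is special, the product is a defect of $s$, so it lies in $D^*$. In every case the standard part lies in $N$.

Fix an ordinary vertex $o\in V$, and put $\rho(\sigma)=\bar\ell(o,\sigma(o))$. By \eqref{eq:cocycle} and invariance, $\rho\colon\Aut(\fC)\to G/N$ is a homomorphism. The condition $\bar\ell(x,z)=1$ defines a bounded invariant equivalence relation on the ordinary vertices. Hence $\Autf_L(\fC)\leq\ker\rho$. The next two claims give the reverse inclusion.

\medskip\noindent\emph{Claim 1. Ordinary vertices $x,z$ with $\bar\ell(x,z)=1$ are Lascar equivalent.}

By Lemma~\ref{lem:qe}, the type of a pair of distinct ordinary vertices is determined by its label. Let $\Sigma\subseteq\Gamma^*$ be the set of labels of such pairs which are Lascar equivalent. It is closed under inverses. It is also closed under products, as we see from a path on three ordinary vertices with turn $1$.

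We use infinite stars in $\fC$ with an ordinary centre $v$ and ordinary leaves $x_0,x_1,\ldots$.
\begin{itemize}
\item Given $d\in D^*$, take $\ell(v,x_i)=1$ and $\kappa_v(x_i,x_j)=d$ for $i<j$. The sequence $(x_i)$ is indiscernible by Lemma~\ref{lem:qe}, so $d\in\Sigma$.
\item Given a sequence $(a_i)$ in $\Gamma^*$ which is indiscernible in $\cB^*$, take $\ell(v,x_i)=a_i$ and all turns equal to $1$. Again $(x_i)$ is indiscernible, so $a_0^{-1}a_1\in\Sigma$.
\end{itemize}
The model $\cB$ is named, so elements of the same type in $\cB^*$ are Lascar equivalent there. Hence the second item and Lemma~\ref{lem:kernel} give $\ker\st\subseteq\Sigma$. Since $\st[D^*]=K$ generates $N$, we get $\st^{-1}[N]\subseteq\Sigma$. This proves the claim.

\medskip\noindent\emph{Claim 2. If $\sigma(o)=o$, then $\sigma\in\Autf_L(\fC)$.}

As $\sigma$ fixes $\cB$, it is an isomorphism of labelled trees $V\to\sigma[V]$ fixing $o$. Take the subtree generated by $V\cup\sigma[V]$. Attach to it copies $V_1,V_2,\ldots$ of $V$, glued at $o$ and otherwise lying in new, separate directions. Let all turns at $o$ between different copies, or between a copy and the old subtree, be $1$. By the extension property and saturation, we can do this inside $\fC$.

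Enumerate all these trees compatibly with $V$. Consider either of the sequences
\[
V,V_1,V_2,\ldots\qquad\text{and}\qquad\sigma[V],V_1,V_2,\ldots
\]
The union of any $k$ terms is a wedge of $k$ copies of $V$ at $o$, with trivial turns between the copies. So both sequences are indiscernible by Lemma~\ref{lem:qe}. Hence $m\equiv_L\sigma(m)$, where $m$ enumerates $M$. This proves the claim.

\medskip
Now let $\sigma\in\ker\rho$. By Claim 1, $\sigma'\sigma$ fixes $o$ for some $\sigma'\in\Autf_L(\fC)$. By Claim 2, $\sigma\in\Autf_L(\fC)$. Thus $\ker\rho=\Autf_L(\fC)$.

Consider the continuous map
\[
S_m(M)\to G,\qquad\tp(\sigma(m)/M)\mapsto\st(\ell(o,\sigma(o))).
\]
It is onto, because all ordinary vertices have the same type and every element of $\Gamma^*$ is $\ell(o,z)$ for some ordinary $z$. So $\rho$ induces an isomorphism $\Gal(T)\to G/N$. Its inverse gives an epimorphism $r\colon G\to\Gal(T)$ with kernel $N$. The graph of the displayed map links $r$ with $\pi$.

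Finally, choose a special $y\in V$ with $\ell(o,y)=1$. It remains to show that $\rho[\Aut(\fC/y)]=P/N$.

Suppose that $\sigma(y)=y$, so that $\ell(y,\sigma(o))=1$. Choose an ordinary $w$ with $\ell(y,w)=1$, in a direction at $y$ which contains neither $o$ nor $\sigma(o)$. Then $\ell(o,w)$ and $\ell(w,\sigma(o))$ lie in $s[\Delta^*]$. By \eqref{eq:cocycle}, $\rho(\sigma)\in P/N$.

Conversely, let $\delta\in\Delta^*$. Choose an ordinary $z$, in a direction at $y$ not containing $o$, with $\ell(y,z)=1$ and $\lambda_y(o,z)=\delta$. By Lemma~\ref{lem:qe}, some $\sigma\in\Aut(\fC/y)$ sends $o$ to $z$. Then $\rho(\sigma)=\st(s(\delta))N$, and these cosets exhaust $P/N$.
\end{proof}

\begin{cor}\label{cor:char}\leavevmode
\begin{enumerate}
\item A topological group is the Galois group of a countable theory if and only if it is isomorphic to $G/N$, with $G$ compact Polish and $N$ an $F_\sigma$ normal subgroup. In both directions, the Borel cardinality can be preserved as well.
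\item An equivalence relation is Borel bireducible with some ${\equiv_L}\restr[a]_\equiv$ in a countable theory if and only if it is bireducible with $G/P$, for a Lascar subgroup $P$ of a compact Polish group $G$.
\item The same holds for ${\equiv_L}\restr[a]_{\equiv_{KP}}$, with $P$ required to be dense in $G$.
\end{enumerate}
\end{cor}
\begin{proof}
The conditions are necessary by Theorems~\ref{thm:pres} and~\ref{thm:transfer}. For (3), note that $P_a$ is a Lascar subgroup of $\overline{P_a}$. They are sufficient by Theorems~\ref{thm:real} and~\ref{thm:transfer}.
\end{proof}

\begin{ex}
An $F_\sigma$ ideal $\mathcal I$ on $\omega$ containing the finite sets is a dense $F_\sigma$ subgroup of $(\mathbf Z/2\mathbf Z)^\omega$. So $2^\omega/\mathcal I$ is a Galois group, and its Borel cardinality is that of $\equiv_L$ on a Kim-Pillay type. Thus the conjecture from \cite{KPS13} does hold for these relations, which include $\EZ$, $\mathbf E_1$ and the summable relation $\mathbf E_2$. By Corollary~\ref{cor:KPS}, it holds for a non-smooth countable Borel equivalence relation exactly when that relation is hyperfinite.
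\end{ex}

\begin{ex}\label{ex:sharp}
Apply Theorem~\ref{thm:real} to $G=\SO(3)$ and $N=P=\{1\}$. Then $[y]_\equiv/{\equiv_L}$ is identified with $G$ as a $G$-set. Let $\Phi\leq G$ be a free group of rank two. Its left cosets define a strong type $E$ on $[y]_\equiv$, and $E\sim_BG/\Phi$ by Theorem~\ref{thm:transfer}.

The coset relation is countable. It is not hyperfinite, since it comes from a free probability-preserving action of a non-amenable group \cite{JKL02}. So $E$ satisfies none of the alternatives of Corollary~\ref{cor:trich}, although it is weakly orbital by type-definable.
\end{ex}

\section{Further problems}

\subsection{Several types at once}
Corollary~\ref{cor:char} treats one type at a time. For a general $X$, Theorems~\ref{thm:pres} and~\ref{thm:transfer} give only a necessary condition.
\begin{qu}
Which families $(P_t)$ of Lascar subgroups arise from $\equiv_L$ on a $\emptyset$-type-definable set?
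\end{qu}

\subsection{Uncountable languages}
The proof of Lemma~\ref{lem:generic} uses the metrisability of $G$.
\begin{qu}
Is every quotient of a compact Hausdorff group by a compactly generated normal subgroup the Galois group of some, possibly uncountable, theory?
\end{qu}

\end{document}
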